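# Learning domains with algebraic boundaries from Gaussian samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a subset of $\mathbb R^n$ whose boundary lies in a real algebraic hypersurface of degree $d$ can be learned to error $\varepsilon$ from labelled Gaussian samples in time $F(d,\varepsilon)\,n^{O(d)}$. This covers all Boolean combinations of boundedly many polynomial inequalities of bounded degree. For intersections of $k$ inequalities of degree $D$, we obtain the time $n^{O(kD)}\exp(O_{k,D}(\log^2(1/\varepsilon)))$. The starting point is an idea used by Ammari, Putinar, Steenkamp and Triki for planar inclusions: a polynomial vanishing on the boundary lies in the kernel of a matrix of measured data. The boundary may have arbitrary singularities.

**Contents.** 1. Introduction. 2. Algebraic domains in Gaussian space. 3. Determination and stability estimates. 4. Description and analysis of the algorithms.

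## 1. Introduction

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^n$, and let $G\subset\mathbb R^n$ be an unknown set whose boundary is contained in the zero set of a nonzero polynomial $g$ of degree at most $d$. Put
$$f=2\chi_G-1,$$
where $\chi_G$ is the indicator function of $G$. We observe independent examples $(x,f(x))$ with $x\sim\gamma$. An algorithm *learns $G$ to error $\varepsilon\in(0,1/2)$ in time $T$* if, with probability at least $9/10$, it returns within $T$ operations a function $\hat f$, which can be evaluated in $T$ operations, such that
$$\gamma(\hat f\neq f)\le\varepsilon .$$
We count real arithmetic operations and Gaussian draws, and charge singular value decompositions their usual polynomial cost.

The general method for this problem is polynomial regression [12]. With the surface area bounds of [11, 19], it takes time $n^{O(d^2/\varepsilon^2)}$, so the exponent of the dimension grows with the accuracy. This can be avoided for a single polynomial inequality, by linear programming, and for functions of a few halfspaces, by finding the relevant subspace [20, 9, 7].

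Recently Diakonikolas, Kane, Ma, Ren and Tran [8] obtained the first exponent independent of $\varepsilon$ for intersections of $k$ quadratic inequalities, with time $n^{O(k)}\exp(O_k(\log^3(1/\varepsilon)))$. They present this as a starting point for the question of which functions of a few nonlinear features can be learned efficiently. Vári-Kakas and Wiedmer [19] consider the same class of sets as we do. They estimate a Gaussian truncated to $G$ in polynomial time, but they do not recover $G$, and they discuss its recovery among their open questions. To our knowledge, no exponent independent of $\varepsilon$ was known for an intersection of two cubic inequalities, or for general Boolean combinations of quadratic ones.

We establish two results.

(i) **Every set $G$ as above can be learned in time $F(d,\varepsilon)\,n^{O(d)}$**, with $F$ independent of $n$ (Theorem 4.1). The order of the exponent is optimal among statistical query algorithms by [3], because the $\binom nd$ functions $\operatorname{sign}(x_{i_1}\cdots x_{i_d})$ are orthogonal.

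(ii) **Intersections of $k$ inequalities of degree $D$ can be learned in time $n^{O(kD)}\exp(O_{k,D}(\log^2(1/\varepsilon)))$** (Theorem 4.2). This extends [8] to all degrees and improves its bound for $D=2$.

The function $F$ in (i) comes from a compactness argument and is not explicit, although the algorithm does not need to know it. We do not obtain polynomial dependence on $1/\varepsilon$ in either result.

Our approach comes from shape reconstruction. Following Lasserre and Putinar [13], the authors of [1] identify $g$ as a null vector of a matrix of generalized polarization tensors. They prove stability by testing this matrix on products of polynomials which make the boundary terms nonnegative. Their estimate is planar and needs a lower bound on $|\nabla g|$. Here Gaussian moments replace the polarization tensors, and the estimates must be uniform in $n$ and over all singularities. For (ii) we prove such an estimate, and then decide which components of the complement of the recovered hypersurface belong to $G$. For (i) we use the same kernel identity without computing $g$: it forces $fg$ to have no more Dirichlet energy than $g$.

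Several other ideas are borrowed. Restriction to random circles is Kane's [11]. Boundary tests of a definite sign appear for quadratics in [8], and Gaussian integration by parts against multiples of $g$ is used in [19]. The iteration behind (i) is modelled on the linear one in [7]. Lemma 3.1 is a version of the decomposition of Gaussian polynomials in [6, 10]; see also [2].

Section 2 introduces the domains and the kernel identity. Section 3 contains the two structural results, Theorems 3.1 and 3.2. The algorithms are described and analysed in Section 4.

## 2. Algebraic domains in Gaussian space

We write $\|\cdot\|$ for the Gaussian $L^2$ norm, $\mathcal P_j$ for the polynomials of degree at most $j$, and $P_j$ for the orthogonal projection onto $\mathcal P_j$. The $j$-th Wiener chaos is $\mathcal C_j=\mathcal P_j\ominus\mathcal P_{j-1}$. For nonzero $p\in\mathcal P_j$, $j\geq1$, hypercontractivity [18] and the Carbery–Wright inequality [5] give
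$$\|p\|_{L^r}\le (r-1)^{j/2}\|p\|\quad(r\ge2),\qquad \gamma(|p|\le t\|p\|)\le Cj\,t^{1/j}.\tag{2.1}$$

**Definition 2.1.** A set $G\subset\mathbb R^n$ belongs to $\mathcal G_d$ if $\partial G\subset\{g=0\}$ for some nonzero $g\in\mathcal P_d$. It belongs to $\mathcal G^*_{k,D}$ if $G=\{g_1>0,\dots,g_k>0\}$ with nonzero $g_i\in\mathcal P_D$.

Taking $g=g_1\cdots g_k$ shows that $\mathcal G_{kD}$ contains every Boolean combination of the sets $\{g_i>0\}$. We always normalize $\|g\|=\|g_i\|=1$.

Let $x,y$ be independent with law $\gamma$, and set
$$x_t=x\cos t+y\sin t,\qquad y_t=-x\sin t+y\cos t,\qquad R=y\cdot\nabla_x-x\cdot\nabla_y .$$
The pair $(x_t,y_t)$ has the law of $(x,y)$, and $\frac{d}{dt}Q(x_t,y_t)=(RQ)(x_t,y_t)$. If $Q$ has degree at most $j$, then so does $RQ$. Moreover $\|RQ\|\le j\|Q\|$, because $Q(x_t,y_t)$ is a trigonometric polynomial of degree at most $j$.

Our data matrix is the bilinear form
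$$\mathbf M(w,q)=\mathbb E\big[\chi_G(x)\,R(wq)(x,y)\big]$$
on polynomials $w(x)$ and $q(x,y)$. For $G\in\mathcal G_d$, almost surely $\chi(t)=\chi_G(x_t)$ is a step function on the circle. Its jumps $[\chi](t)=\chi(t+)-\chi(t-)$ occur only at zeros of $g(x_t)$.

**Lemma 2.1.** *For $G\in\mathcal G_d$,*
$$\mathbf M(w,q)=-\frac1{2\pi}\,\mathbb E\sum_t[\chi](t)\,w(x_t)\,q(x_t,y_t).\tag{2.2}$$
*In particular $\mathbf M(g,\cdot)=0$, and every polynomial vector field $X$ satisfies*
$$\mathbb E\big[f\,(\operatorname{div}(gX)-g\,x\cdot X)\big]=0.\tag{2.3}$$

*Proof.* Replace $(x,y)$ by $(x_t,y_t)$, average over $t$, and integrate by parts in $t$. This gives (2.2). Next take $q=y\cdot X(x)$. The mean of $R(gq)$ over $y$ is $\operatorname{div}(gX)-g\,x\cdot X$. Apply $\mathbf M(g,q)=0$ to $G$ and to its complement, and subtract. ∎

## 3. Determination and stability estimates

We first show that iterated moments of degree $2d$ determine any $G\in\mathcal G_d$ up to a small error. We then prove a stability estimate for the kernel of $\mathbf M$ when $G$ is an intersection.

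### 3.1. Determination

Fix $K=2d$ and a sequence of integers $(M_t)_{t\ge1}$. A *chain* is a sequence $B_1\subset\dots\subset B_s$ of orthonormal families with $1\in B_1$ and $|B_t|\le M_t$, each element of which lies in one of $\mathcal C_0,\dots,\mathcal C_K$. Let $V_t=\operatorname{span}B_t$, let $\Pi_t$ be the projection onto $V_t$, and let $Q_t$ be the family of products of at most $t$ elements of $B_t$.

**Definition 3.1.** A chain is *admissible for $f$* if the following hold for all $t<s$.

(a) $P_j(ab)\in V_{t+1}$ for $a,b\in B_t$ and $j\le K$.

(b) For $p\in B_t\cap\mathcal C_j$, $a\in\mathcal C_r$, $b\in\mathcal C_{j-r}$ and $0<r<j$,
$$\big|\mathbb E[pab]-\mathbb E[p\,(\Pi_{t+1}a)(\Pi_{t+1}b)]\big|\le\|a\|\|b\|/t .$$

(c) $\operatorname{dist}(P_K(f\varphi),V_{t+1})\le1/t$ for $\varphi\in Q_t$.

Let $\mathcal L_s$ be the finite set of linear combinations of $Q_s$ with coefficients in $\frac1{s!}\mathbb Z\cap[-s,s]$.

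**Theorem 3.1.** *For every $d$, $(M_t)$ and $\varepsilon>0$ there is an integer $s$ with the following property. For every $n$, every $G\in\mathcal G_d$ and every admissible chain of length $s$, some $\varphi\in\mathcal L_s$ satisfies $\|f-\varphi\|\le\varepsilon$.*

We argue by contradiction. Suppose that for each $i$ there is a counterexample with a chain of length $i$, in dimension $n_i$, with function $f_i$ and polynomial $g_i$. In this subsection the index $i$ always refers to this sequence.

Fix a free ultrafilter on $\mathbb N$, and let $\Omega$ be the Loeb ultraproduct of the spaces $(\mathbb R^{n_i},\gamma)$ [15]. Every sequence of random variables that is bounded in each $L^r$, $r<\infty$, has a limit on $\Omega$. Limits commute with sums, products and expectations, and joint laws converge along the ultrafilter. Write $f=\lim f_i$ and $g=\lim g_i$. Then $f=\pm1$, and $g\ne0$ almost surely by (2.1).

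Let $\mathbf C_j$ consist of the limits of bounded sequences in $\mathcal C_j$, and put $\mathbf P_j=\mathbf C_0\oplus\dots\oplus\mathbf C_j$. The spaces $\mathbf C_j$ are ultraproducts of Hilbert spaces, hence closed in $L^2(\Omega)$, and they are mutually orthogonal. Multiplication $\mathbf P_j\times\mathbf P_r\to\mathbf P_{j+r}$ is continuous by (2.1).

Number the elements of each chain in order of appearance. Since $|B_t|\le M_t$, the chains have limits $\mathbf B_1\subset\mathbf B_2\subset\cdots$, with families of products $\mathbf Q_t$. Let $\mathbf V$ be the closed span of $\bigcup_t\mathbf B_t$. It is the direct sum of the spaces $\mathbf V\cap\mathbf C_j$, $j\le K$.

**Proposition 3.1.** *The function $f$ belongs to the closed span of $\bigcup_t\mathbf Q_t$.*

The proof rests on three lemmas. For $j\ge1$, let $\mathbf H_j$ consist of the elements of $\mathbf C_j$ orthogonal to all products $ab$ with $a\in\mathbf C_r$, $b\in\mathbf C_{j-r}$, $0<r<j$. Choose an orthonormal basis of each $\mathbf H_j$, and denote their union by $(q_\alpha)$, with $q_\alpha\in\mathbf H_{j_\alpha}$. For a finitely supported multi-index $\kappa$, let $h_\kappa$ be the normalized Hermite polynomial in the $q_\alpha$. Its *weight* is $|\kappa|=\sum_\alpha j_\alpha\kappa_\alpha$.

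**Lemma 3.1.** *The $q_\alpha$ are independent standard Gaussian variables, and the $h_\kappa$ of weight $j$ form an orthonormal basis of $\mathbf C_j$.*

*Proof.* Let $q=\lim q_i\in\mathbf H_j$, and write $q_i=I_j(T_i)$ as the multiple Wiener integral of a symmetric tensor. For $a=I_r(A)$ and $b=I_{j-r}(A')$ we have
$$\mathbb E[q_iab]=j!\,\langle T_i,A\otimes A'\rangle.\tag{3.1}$$
Choose unit vectors $a_i,b_i$ maximizing this quantity. The definition of $\mathbf H_j$ then shows that the operator norm of $T_i$, as a map from $r$-tensors to $(j-r)$-tensors, tends to zero along the ultrafilter. The contraction $T_i\otimes_rT_i$ has norm at most this operator norm times $\|T_i\|$, so it also tends to zero.

By the theorems of Nualart–Peccati and Peccati–Tudor [17, Theorems 5.2.7 and 6.2.3], a vector of multiple integrals of fixed orders has a centered Gaussian limit if its covariances converge and all these contractions tend to zero. Applying this to finitely many $q_\alpha$, along a suitable subsequence, proves the first claim.

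We next show by induction that $\mathbf P_j$ is the closed span of the monomials of weight at most $j$ in the $q_\alpha$. These monomials lie in $\mathbf P_j$. Conversely, $\mathbf P_j$ is the closed span of $\mathbf P_{j-1}$, $\mathbf H_j$ and the products $ab$ above. The induction hypothesis and the continuity of multiplication apply to these products. Taking the orthogonal complement of $\mathbf P_{j-1}$ in $\mathbf P_j$ gives the second claim. ∎

**Lemma 3.2.** *There are closed subspaces $U_j\subset\mathbf H_j\cap\mathbf V$, $1\le j\le K$, which generate a $\sigma$-algebra $\mathcal U$ with the following properties.*

1. *$\mathbf V\subset L^2(\mathcal U)$, and $\bigcup_t\mathbf Q_t$ spans a dense subspace of $L^2(\mathcal U)$.*
2. *For every $\varphi\in L^2(\mathcal U)$, the projection of $f\varphi$ onto $\mathbf P_K$ belongs to $\mathbf V$.*

*Proof.* Let $\Pi$ be the projection onto $\mathbf V$. By (a) and continuity, the components of degree at most $K$ of a product of two elements of $\mathbf V$ lie in $\mathbf V$. Letting $t\to\infty$ in (b) gives
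$$\mathbb E[pab]=\mathbb E[p\,(\Pi a)(\Pi b)]\qquad(p\in\mathbf V\cap\mathbf C_j,\ a\in\mathbf C_r,\ b\in\mathbf C_{j-r},\ 0<r<j).\tag{3.2}$$
Let $U_j$ consist of the elements of $\mathbf V\cap\mathbf C_j$ orthogonal to all $ab$ with $a\in\mathbf V\cap\mathbf C_r$, $b\in\mathbf V\cap\mathbf C_{j-r}$, $0<r<j$. Then $U_j\subset\mathbf H_j$ by (3.2).

The orthogonal complement of $U_j$ in $\mathbf V\cap\mathbf C_j$ is the closed span of the top components of these products. Each top component differs from $ab$ by an element of $\mathbf V\cap\mathbf P_{j-1}$. Induction on $j$ therefore gives $\mathbf V\subset L^2(\mathcal U)$.

Polynomials in the Gaussian variables of the $U_j$ are dense in $L^2(\mathcal U)$. Since $U_j\subset\mathbf V$, each of them is a limit of combinations of elements of $\bigcup_t\mathbf Q_t$. This proves the first property. The second holds for $\varphi\in\bigcup_t\mathbf Q_t$ by (c), because these families increase with $t$. It extends to $L^2(\mathcal U)$ by density. ∎

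The next lemma is where the boundary polynomial enters. We write $\hat u(\kappa)=\mathbb E[uh_\kappa]$.

**Lemma 3.3.** *The function $u=fg$ is measurable with respect to the $q_\alpha$. For every $\alpha$,*
$$\sum_\kappa\kappa_\alpha\,\hat u(\kappa)^2\le\sum_\kappa\kappa_\alpha\,\hat g(\kappa)^2.\tag{3.3}$$

*Proof.* We first work in $\mathbb R^{n_i}$, with $u_i=f_ig_i$ and the ordinary Hermite basis. Identity (2.3) with $X=h_\kappa e_l$ reads
$$\sqrt{\kappa_l+1}\;\hat u_i(\kappa+e_l)=\mathbb E[f_i\,(\partial_lg_i)\,h_\kappa].$$
Apply Bessel's inequality and sum over $l$. This gives $\sum_\kappa(\sum_l\kappa_l)\,\hat u_i(\kappa)^2\le\|\nabla g_i\|^2\le d$. Thus $\|u_i-P_ru_i\|^2\le d/r$ for all $r\geq1$, and $u$ lies in the closure of $\bigcup_r\mathbf P_r$. Lemma 3.1 gives the first claim.

Let $N=x\cdot\nabla-\Delta$. This operator multiplies $\mathcal C_j$ by $j$ and satisfies
$$2\,\nabla a\cdot\nabla b=aNb+bNa-N(ab).$$
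It passes to the limit, where by Lemma 3.1 it acts as $\sum_\alpha j_\alpha(q_\alpha\partial_\alpha-\partial_\alpha^2)$, with $\partial_\alpha=\partial/\partial q_\alpha$. Write $q_\alpha=\lim q_i$ with $q_i\in\mathcal C_{j_\alpha}$. If $a=\lim a_i$ with $a_i\in\mathcal P_r$, the last formula gives
$$\lim\nabla a_i\cdot\nabla q_i=j_\alpha\,\partial_\alpha a .$$
Indeed, this is a direct computation when $a$ is a polynomial in finitely many of the Gaussian variables, and both sides are continuous on $\mathbf P_r$.

Now write $h_\kappa=\lim\psi_i$ with $\psi_i\in\mathcal C_{|\kappa|}$. Identity (2.3) with $X=\psi_i\nabla q_i$ gives
$$\mathbb E\big[f_i\big(\nabla(g_i\psi_i)\cdot\nabla q_i-j_\alpha\,g_i\psi_iq_i\big)\big]=0 .$$
In the limit, $\mathbb E[f(\partial_\alpha(gh_\kappa)-q_\alpha gh_\kappa)]=0$, that is,
$$\sqrt{\kappa_\alpha+1}\;\hat u(\kappa+e_\alpha)=\mathbb E[f\,(\partial_\alpha g)\,h_\kappa].$$
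Since $|f|=1$, Bessel's inequality bounds the left side of (3.3) by $\|\partial_\alpha g\|^2$, which is its right side. ∎

*Proof of Proposition 3.1.* Choose $(q_\alpha)$ to contain a basis of each $U_j$. Call these variables $\xi$ and the remaining ones $\zeta$. Expand
$$g=\sum_{|\beta|\le d}g_\beta(\xi)h_\beta(\zeta),\qquad u=\sum_\beta u_\beta(\xi)h_\beta(\zeta),$$
where $|\beta|$ is the weight, and put $\bar f=\mathbb E[f\mid\xi]$.

If $0<|\beta|\le2d$, then $h_\beta(\zeta)$ belongs to $\mathbf P_K$ and is orthogonal to $L^2(\mathcal U)\supset\mathbf V$. The second part of Lemma 3.2 gives $\mathbb E[fh_\beta(\zeta)\mid\xi]=0$. For $|\beta|,|\beta'|\le d$, the product $h_\beta h_{\beta'}$ has weight at most $2d$ and mean $\delta_{\beta\beta'}$. Hence
$$u_\beta=\bar f\,g_\beta\qquad(|\beta|\le d).$$
Let $S=\sum_\beta g_\beta^2=\mathbb E[g^2\mid\xi]$, which is positive almost surely. Since $u^2=g^2$,
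$$\sum_{|\beta|>d}u_\beta^2=(1-\bar f^2)\,S .$$

Multiply (3.3) by $j_\alpha$ and sum over the variables $\zeta$. We get $\mathbb E\sum_\beta|\beta|u_\beta^2\le\mathbb E\sum_\beta|\beta|g_\beta^2$. Subtracting the terms with $|\beta|\le d$ from both sides yields
$$(d+1)\,\mathbb E[(1-\bar f^2)S]\le\mathbb E\Big[(1-\bar f^2)\sum_{|\beta|\le d}|\beta|\,g_\beta^2\Big]\le d\,\mathbb E[(1-\bar f^2)S].$$
Therefore $\bar f^2=1$ almost surely, and so $f=\bar f\in L^2(\mathcal U)$. The first part of Lemma 3.2 finishes the proof. ∎

*Proof of Theorem 3.1.* By Proposition 3.1, a rational combination of some $\mathbf Q_t$ is within $\varepsilon/2$ of $f$. For a set of indices $i$ in the ultrafilter, the same combination formed in the $i$-th chain is within $\varepsilon$ of $f_i$. It belongs to $\mathcal L_i$ once $i$ is large. This contradicts the choice of the counterexamples. ∎

### 3.2. Stability estimates

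Let now $G\in\mathcal G^*_{k,D}$, with defining polynomials $g_1,\dots,g_k$, and put $d=kD$. The constants $C>0$ and $\theta\in(0,1)$ below depend only on $k$ and $D$, and may change from line to line. We show that $f$ rarely changes along an arc on which an approximate null vector of $\mathbf M$ stays away from zero.

**Theorem 3.2.** *Let $\eta\in(0,1)$ and $w\in\mathcal P_d$ with $\|w\|=1$. Assume that $|\mathbf M(w,q)|\le\eta\|q\|$ for all polynomials $q(x,y)$ of degree at most $4d$. Then, for every $t\in[0,\pi]$,*
$$\mathbb P\Big(f(x)\ne f(x_t),\ \min_{0\le s\le t}|w(x_s)|\ge\eta^\theta\Big)\le C\eta^\theta .$$

The proof has two steps. We first establish exact positivity on a single circle, by induction on the multiplicity of the boundary points. We then make it quantitative and average over circles.

Consider tuples $c=(p_1,\dots,p_k,v)$ of real trigonometric polynomials with $\deg p_i\le D$ and $\deg v\le d$. Let $|c|$ be the $L^2$ norm on the circle, and let $\chi_c$ be the indicator function of $\{p_1>0,\dots,p_k>0\}$.

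Let $I$ be the set of $\mu\in\{0,\dots,2D\}^k$ having an odd entry, and write $|\mu|=\sum_i\mu_i$. For $\mu\in I$ with first odd entry $\mu_j$, define
$$X_\mu=p_j^{(\mu_j)}\prod_{i=1}^k\big(p_i^{(\mu_i)}\big)^2,\qquad A_\mu(c)=\sum_t[\chi_c](t)\,v(t)^2X_\mu(t)=-\int_0^{2\pi}\chi_c\,(v^2X_\mu)'\,dt .$$
Let $\Phi(c)$ be the positive part of
$$\sup\ \min\Big\{\min_ip_i(t_0),\ \max_i\big(-p_i(t_1)\big),\ \min_J|v|\Big\},$$
where the supremum runs over closed arcs $J$ of length at most $\pi$ with endpoints $t_0,t_1$, taken in either order.

The functions $A_\mu$ and $\Phi$ are semialgebraic, since the circle is an algebraic curve and $\chi_c$ has at most $2d$ jumps. They are positively homogeneous, of degrees $\ell=2k+3$ and $1$ respectively. They are also continuous. This is clear for $\Phi$. For $A_\mu$, use the integral formula and dominated convergence if no $p_i$ vanishes identically, and use $X_\mu\to0$ in $C^1$ otherwise.

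**Lemma 3.4.** *If $A_\nu(c)=0$ for all $\nu\in I$ with $|\nu|<|\mu|$, then $A_\mu(c)\ge0$. If all the $A_\mu(c)$ vanish, then $\Phi(c)=0$.*

*Proof.* We may assume that no $p_i$ vanishes identically. At a jump $t$, let $\mu(t)$ list the orders of vanishing of the $p_i$. Some $p_i$ changes sign at $t$, so $\mu(t)\in I$. All the $p_i$ are positive on the side where $\chi_c=1$. Hence, if $\mu_j(t)$ is odd, $p_j^{(\mu_j(t))}(t)$ has the sign of the jump. It follows that
$$[\chi_c](t)\,X_{\mu(t)}(t)>0 .$$

Suppose that $v$ vanishes at all jumps with $|\mu(t)|<r$, which is vacuous for $r=1$, and let $|\mu|=r$. At a jump with $|\mu(t)|\ge r$ and $\mu(t)\ne\mu$, we have $\mu_i(t)>\mu_i$ for some $i$, and so $X_\mu(t)=0$. Thus
$$A_\mu(c)=\sum_{\text{jumps with }\mu(t)=\mu}v(t)^2|X_\mu(t)|\ge0 .$$
If these quantities vanish for all $|\mu|=r$, then $v$ vanishes at all jumps with $|\mu(t)|\le r$.

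Induction on $r$ proves the first claim. It also shows that $v$ vanishes at every jump when all the $A_\mu(c)$ vanish. If $\Phi(c)>0$, some arc on which $v\ne0$ contains a jump. This proves the second claim. ∎

*Proof of Theorem 3.2.* Put $S_r=\sum_{|\nu|<r}|A_\nu|$ and $S=\sum_{\nu\in I}|A_\nu|$. Recall the Łojasiewicz inequality [4, Corollary 2.6.7]: if $a,b$ are continuous semialgebraic functions on a compact semialgebraic set, and $a=0$ wherever $b=0$, then $|a|\le C|b|^\theta$ for some $C,\theta>0$. We apply it on $\{|c|=1\}$. By Lemma 3.4 and homogeneity,
$$(A_\mu)_-\le C|c|^{\ell(1-\theta)}S_{|\mu|}^{\,\theta},\qquad \Phi^\ell\le C|c|^{\ell(1-\theta)}S^\theta,\tag{3.4}$$
where $(A_\mu)_-$ is the negative part.

Take the random tuple $c=(g_1(x_t),\dots,g_k(x_t),w(x_t))$. By (2.1), $\mathbb E|c|^\ell\le C$. The polynomial
$$q_\mu=w\,(R^{\mu_j}g_j)\prod_{i=1}^k(R^{\mu_i}g_i)^2$$
has degree at most $3d+D\le4d$ and norm at most $C$. Identity (2.2) gives $\mathbb EA_\mu=-2\pi\mathbf M(w,q_\mu)$. By (3.4) and Hölder's inequality,
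$$\mathbb E|A_\mu|=\mathbb EA_\mu+2\,\mathbb E(A_\mu)_-\le C\eta+C(\mathbb ES_{|\mu|})^\theta .$$
Since $S_1=0$ and $|\mu|\le2d$, induction gives $\mathbb ES\le C\eta^\theta$. The second inequality in (3.4) then gives $\mathbb E\Phi^\ell\le C\eta^{\theta_0}$ for some $\theta_0=\theta_0(k,D)>0$.

Suppose that $f(x)\ne f(x_t)$ and that $|w|\ge\lambda$ on the arc. Then either $\Phi\ge\lambda$, or one of the numbers $|g_i(x)|,|g_i(x_t)|$ is less than $\lambda$. By Markov's inequality and (2.1), this has probability at most
$$C\eta^{\theta_0}\lambda^{-\ell}+C\lambda^{1/D}.$$
Take $\lambda=\eta^{\theta_0/(2\ell)}$ and $\theta=\theta_0/(2\ell D)$ to conclude. ∎

## 4. Description and analysis of the algorithms

### 4.1. General algebraic domains

**Theorem 4.1.** *There are a function $F$ and an algorithm which, given $d$ and $\varepsilon$, learns every $G\in\mathcal G_d$ to error $\varepsilon$ with $F(d,\varepsilon)\,n^{2d}$ examples, in time $F(d,\varepsilon)\,n^{O(d)}$.*

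**Algorithm 4.1 (Iterated moments).** Start with $B_1=\{1\}$. For $t=1,2,\dots$:

1. Compute the chaos components of degree at most $K=2d$ of $ab$, for $a,b\in B_t$.
2. For $p\in B_t\cap\mathcal C_j$ and $0<r<j$, consider the form $\mathbb E[pab]$ on $\mathcal C_r\times\mathcal C_{j-r}$. Compute its left and right singular vectors with singular value above $1/(2t)$.
3. For $\varphi\in Q_t$, estimate $P_K(f\varphi)$ to accuracy $1/t$ from fresh examples, and split the estimate into its chaos components.
4. Extend $B_t$ to $B_{t+1}$ by orthonormalizing all these polynomials within each chaos.
5. Estimate the error of $\operatorname{sign}\varphi$ to accuracy $\varepsilon/4$ from fresh examples, for every $\varphi\in\mathcal L_{t+1}$. If some estimate is at most $\varepsilon/2$, return that function.

**Description.** Step 3 discovers new polynomial features of $f$, and Steps 1 and 2 break them into factors. The products in $Q_t$ have high degree, but they are only evaluated at sample points and are never expanded.

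*Proof of Theorem 4.1.* By (3.1), the form in Step 2 has squared Hilbert–Schmidt norm $\binom jr$. It therefore has at most $4t^22^K$ singular values above $1/(2t)$. Hence $|B_t|\le M_t$ for a sequence $(M_t)$ depending only on $d$.

Conditions (a) and (c) follow from Steps 1 and 3. For (b), split the form into the part with large singular values, which is unchanged by $\Pi_{t+1}$, and a remainder of norm at most $1/(2t)$.

By (2.1), $\mathbb E[\varphi^2h^2]\le C(d,t)$ for $\varphi\in Q_t$ and every normalized Hermite polynomial $h$ of degree at most $K$. Averaging $T$ examples therefore estimates $P_K(f\varphi)$ with mean squared error at most $C(d,t)n^K/T$. The sizes of $Q_t$ and $\mathcal L_{t+1}$ are bounded independently of $n$. Thus $C(d,t,\varepsilon)n^{2d}$ examples make all estimates of stage $t$ correct, except with probability $2^{-t}/10$. The stage costs $C(d,t,\varepsilon)n^{O(d)}$ operations.

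With probability at least $9/10$, all estimates are correct. The chain is then admissible, and any output has error at most $3\varepsilon/4$. Apply Theorem 3.1 with accuracy $\sqrt\varepsilon/2$. After a number of stages depending only on $d$ and $\varepsilon$, some candidate satisfies
$$\gamma(\operatorname{sign}\varphi\ne f)\le\|f-\varphi\|^2\le\varepsilon/4,$$
and the algorithm stops. ∎

### 4.2. Intersections

**Theorem 4.2.** *For all $k,D\ge1$ there are a constant $C=C(k,D)$ and an algorithm which learns every $G\in\mathcal G^*_{k,D}$ to error $\varepsilon$ in time $n^{O(kD)}\exp(C\log^2(1/\varepsilon))$.*

Theorem 3.2 provides a polynomial $w$ whose zero set almost contains $\partial G$. As in [1], it remains to decide which regions of its complement belong to $G$. We do this by joining a new point to a labelled example inside a random subspace of dimension $O(\log(1/\varepsilon))$. The next lemma shows that the regions are long enough for this.

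We write $\sigma$ for the uniform probability measure on a sphere. A cap of angular radius $\phi\le\pi/2$ in $S^{m-1}$ has measure at most $\frac12\sin^{m-1}\phi$.

**Lemma 4.1.** *Let $P$ be a polynomial of degree at most $d$ on $\mathbb R^m$, let $\tau\ge0$, and let $W=\{a\in S^{m-1}:|P(a)|>\tau\}$. Let $Z$ be the set of $a\in W$ whose component in $W$ contains no point orthogonal to $a$. Then $\sigma(Z)\le Ce^{-cm}$, where $C,c>0$ depend only on $d$.*

*Proof.* Split $Z$ into pieces $Z_i$ according to the components of $W$. Two points of the same piece have positive inner product, by the intermediate value theorem. Hence the $\pi/4$-neighbourhoods of $Z_i$ and $-Z_i$ are disjoint, and each has measure at most $1/2$. By Lévy's isoperimetric inequality, which says that caps minimize the measure of neighbourhoods [14], $\sigma(Z_i)$ is at most the measure of a cap of radius $\pi/4$. Thus
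$$\sigma(Z_i)\le\delta:=2^{-(m-1)/2}.$$

Let $2\le r\le m$. The intersection of $W$ with an $r$-dimensional subspace is the projection of the algebraic set
$$\{(a,z):|a|^2=1,\ z^2(P(a)^2-\tau^2)=1\}\subset\mathbb R^{r+1}.$$
An algebraic set in $\mathbb R^{r+1}$ defined by equations of degree at most $b$ has at most $b(2b-1)^r$ components [16]. The subspace therefore meets at most $L^r$ components of $W$, where $L=(4d+4)^2$.

Let $Y$ be an $m\times r$ standard Gaussian matrix, and let $u,u'$ be independent and uniform on $S^{r-1}$. Let $\mathcal E$ be the event that $Yu/|Yu|$ and $Yu'/|Yu'|$ lie in the same piece. Given $Y$, these two points are independent and identically distributed in the range of $Y$. The Cauchy–Schwarz and Jensen inequalities give
$$\mathbb P(\mathcal E)\ge\sigma(Z)^2L^{-r}.$$

Given $u,u'$ instead, the vectors $Yu$ and $Yu'$ are standard Gaussian with correlation $\rho=u\cdot u'$. By two-function hypercontractivity [18, Section 11.1], they both lie in a set $A$ with probability at most $\gamma(A)^{2/(1+|\rho|)}$. Applying this to the cones over the pieces gives
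$$\mathbb P(\mathcal E\mid u,u')\le\sum_i\sigma(Z_i)^{2/(1+|\rho|)}\le\delta^{(1-|\rho|)/(1+|\rho|)} .$$
Choose $\phi\in(0,\pi/2)$ with $\sin\phi=1/(2L)$. Then $\mathbb P(|\rho|>\cos\phi)\le(2L)^{1-r}$, and so
$$\sigma(Z)^2\le L\,2^{1-r}+L^r\,\delta^{\tan^2(\phi/2)} .$$
Take $r=\lfloor c_1m\rfloor$ with $c_1=c_1(d)$ small. Bounded values of $m$ are absorbed in $C$. ∎

We now fix the parameters. Let $d=kD$ and $\varepsilon'=\varepsilon/200$.

- Take $\tau=c\,\varepsilon^d$ so small that $\gamma(|w|\le2\tau)\le\varepsilon'$ for all $w\in\mathcal P_d$ of norm one.
- Take $m=O_d(\log(1/\varepsilon))$, $m\ge3$, so large that the bound of Lemma 4.1 is at most $\varepsilon'$.
- Put $\Lambda=d(m+1)^{d/2}/\sqrt{\varepsilon'}$ and $s=\tau/(4\Lambda)$.
- Let $\mathcal N$ be an $s$-net of $S^{m-1}$ containing $e_1$ and $e_2$. A normalized grid gives $|\mathcal N|\le(C\sqrt m/s)^m$.
- Let $p\ge(cs)^m$ be the measure of a cap of radius $s$ in $S^{m-2}$, and put $T=\lceil2p^{-1}\log(1/\varepsilon')\rceil$.
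- With $C,\theta$ as in Theorem 3.2, take $\eta$ such that $\eta^\theta\le\tau$ and $C\eta^\theta\,T|\mathcal N|^2\le\varepsilon'$.

The numbers $|\mathcal N|$ and $T$ are at most $\exp(O_{k,D}(\log^2(1/\varepsilon)))$, and $1/\eta$ can be chosen within the same bound.

Given $w$ and an $n\times m$ matrix $X$, call the geodesic arc between two points of $\mathcal N$ *open* if it has length at most $3s$ and $|w(Xa)|\ge\tau$ at each of its points $a$. We say that $X$ is *linked* if a path of open arcs joins $e_1$ to $e_2$.

**Algorithm 4.2 (Kernel and linking).**

1. Estimate $P_{5d}\chi_G$ from examples, and use the estimate in place of $\chi_G$ to form $\widehat{\mathbf M}$. Here $\deg w\le d$ and $\deg q\le4d$.
2. Compute a unit vector $w$ minimizing $\|\widehat{\mathbf M}(w,\cdot)\|$.
3. Draw fresh examples $(y_l,f(y_l))$ and standard Gaussian $n\times(m-2)$ matrices $Y_l$, for $1\le l\le T$.
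4. Return the function $\hat f$ given by $\hat f(x)=f(y_l)$, where $l$ is the first index for which the matrix $(x,y_l,Y_l)$ is linked. If there is no such index, put $\hat f(x)=1$.

**Description.** Steps 1 and 2 recover a hypersurface, and Steps 3 and 4 label the regions of its complement. Along an arc, $w(Xa)$ is a trigonometric polynomial of degree at most $d$, so openness is decided by Sturm's theorem. Linking is then a graph search on $\mathcal N$.

*Proof of Theorem 4.2.* The polynomial $R(wq)$ has degree at most $5d$ and norm at most $C\|w\|\|q\|$. Hence $O_d(n^{5d}/\eta^2)$ examples give $\|\widehat{\mathbf M}-\mathbf M\|\le\eta/2$ in operator norm, with probability at least $19/20$. Since $g$ lies in the kernel of $\mathbf M$, we then have $\|\widehat{\mathbf M}(w,\cdot)\|\le\eta/2$ and $\|\mathbf M(w,\cdot)\|\le\eta$. Fix such a $w$, and let $x\sim\gamma$. Each $X=(x,y_l,Y_l)$ is a standard Gaussian matrix.

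We first bound the probability of a wrong link. The image under $X$ of a fixed geodesic arc has the law of the arc in Theorem 3.2. The probability that it is open and that $f$ differs at its endpoints is thus at most $C\eta^\theta$. By a union bound over arcs and trials, some linked trial has $f(y_l)\ne f(x)$ with probability at most $\varepsilon'$.

We next bound the probability that no trial is linked. Put $P_X(a)=w(Xa)$, so that $\mathbb E\|P_X\|_{L^2(\sigma)}^2=1$. The restrictions to the sphere of polynomials of degree at most $d$ form a rotation-invariant space of dimension at most $(m+1)^d$. Therefore
$$\sup_{S^{m-1}}|P_X|\le(m+1)^{d/2}\|P_X\|_{L^2(\sigma)} .$$
By Bernstein's inequality on great circles and Markov's inequality, $P_X$ is $\Lambda$-Lipschitz on the sphere except with probability $\varepsilon'$.

Let $\mathcal A$ be the event that $P_X$ is $\Lambda$-Lipschitz and that $e_1$ is joined to some $b\perp e_1$ within $\{a\in S^{m-1}:|P_X(a)|>2\tau\}$. The law of $X$ is invariant under right multiplication by orthogonal matrices, so $e_1$ may be replaced by a uniform point when computing $\mathbb P(\mathcal A)$. Lemma 4.1 and the choice of $\tau$ give $\mathbb P(\mathcal A^c)\le3\varepsilon'$.

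Suppose that $\mathcal A$ holds with $b$ within distance $s$ of $e_2$. Cut the path from $e_1$ to $b$ into pieces of diameter at most $s$. Replace each division point by a point of $\mathcal N$ within distance $s$, using $e_1$ and $e_2$ at the ends. The resulting arcs have length at most $3s$ and stay within $4s$ of the path. On them $|P_X|\ge2\tau-4s\Lambda=\tau$, so $X$ is linked.

Now let $O$ be a uniform orthogonal matrix fixing $e_1$. Given $x$, the matrices $XO$ and $X$ have the same law. If $X$ satisfies $\mathcal A$ with the point $b$, then $XO$ satisfies it with $O^{-1}b$, which is uniform on the equator orthogonal to $e_1$. Consequently
$$\mathbb P(X\text{ is linked}\mid x)\ge p\;\mathbb P(\mathcal A\mid x).$$
The set of $x$ with $\mathbb P(\mathcal A\mid x)<1/2$ has measure at most $6\varepsilon'$. For any other $x$, the $T$ trials are conditionally independent, and they all fail with probability at most $e^{-pT/2}\le\varepsilon'$.

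The expected error of $\hat f$ is therefore at most $8\varepsilon'=\varepsilon/25$, and the error exceeds $\varepsilon$ with probability at most $1/25$. Together with Step 1, the failure probability is below $1/10$. Training and evaluation each take $n^{O(d)}$ times a polynomial in $1/\eta$, $T$ and $|\mathcal N|$ operations, which is the stated bound. ∎
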